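\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\inv}{\imath}
\newcommand{\evir}{e_{\mathsf{vir}}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Aev}{\mathsf{A^{ev}}}
\newcommand{\Aodd}{\mathsf{A^{odd}}}
\newcommand{\Nev}{\mathsf{N_{I}^{ev}}}
\newcommand{\Nodd}{\mathsf{N_{I}^{odd}}}
\newcommand{\NII}{\mathsf{N_{II}}}
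\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ob}{Ob}

\title[An elementary proof of the equivariant KKV formula]{Invariant curves on local Abelian and Nikulin surfaces: an elementary proof of the equivariant KKV formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan and Pietromonaco attached two kinds of Gopakumar-Vafa invariants to a Calabi-Yau threefold with an involution. For $S\times\CC$, with $S$ an Abelian surface or a Nikulin $K3$ surface, they showed that the two agree and are given by explicit Jacobi forms.

We give a simpler proof, valid for all curve classes and all Picard ranks. It deduces the theorem from the ordinary Katz-Klemm-Vafa formula and the McKay correspondence. Linear algebra over $\CC[t]$ and a sign computation replace the Donaldson-Thomas crepant resolution theorem, a Gauss sum and a parity argument replace the classification of Picard lattices, and an isomorphism of moduli spaces replaces Bridgeland wall-crossing.
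\end{abstract}

\maketitle

\section{GV invariants of a local $K3$ surface}

Let $\Sh$ be a complex projective $K3$ surface and let $Y=\Sh\times\CC$. We first recall the two sheaf counts that give the ordinary Gopakumar-Vafa (GV) invariants of $Y$. Throughout, a \emph{pure} sheaf is a coherent sheaf with proper support of dimension at most one and with no non-zero subsheaf of dimension zero. We put $\psi_x=2+x+x^{-1}$.

\subsection{PT theory and MT theory}
A Pandharipande-Thomas (PT) pair \cite{PT} is a pure sheaf $G$ with a section $s$ whose cokernel has dimension zero. We write $\PT_{C,n}(Y)$ for the moduli space of PT pairs with curve class $C\in\Pic(\Sh)$ and $\chi(G)=n$.

Let $\M_C(Y)$ be the moduli space of stable sheaves of class $C$ with $\chi=1$. These are the pure sheaves with $\chi=1$ whose non-zero quotients all have $\chi\geq1$. Let $\phi^\bullet$ be its perverse sheaf of vanishing cycles and $\pi$ its map to the Chow variety. The Maulik-Toda (MT) polynomial \cite{MTo} is
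\begin{equation}\label{eq:MT}
\MT_C(y)=\sum_i\chi\big({}^pH^i(R\pi_*\phi^\bullet)\big)\,y^i .
\end{equation}

\subsection{The Katz-Klemm-Vafa (KKV) formula}
Let
\[
\phi_{10,1}(q,-y)=-\psi_y\,q\prod_{n\geq1}(1-q^n)^{20}(1+yq^n)^2(1+y^{-1}q^n)^2
\]
and define $c_a(y)$ by $\phi_{10,1}(q,-y)^{-1}=\sum_a c_a(y)q^a$. Note that $c_a=0$ for $a<-1$. The formula predicted in \cite{KKV} holds in both theories.

\begin{theorem}\label{thm:KKV}
\leavevmode
\begin{enumerate}
\item \textup{(Pandharipande-Thomas \cite{PTKKV}, Maulik-Thomas \cite[Thm.~6.3]{MTh}.)} With $e$ the topological Euler characteristic,
\[
\log\sum_{C,n}e(\PT_{C,n}(Y))\,Q^C(-y)^n=\sum_{k>0}\ \sum_{C>0}\frac1k\,Q^{kC}\,c_{C^2/2}\big(-(-y)^k\big),
\]
where $C>0$ means that $C$ is effective and non-zero.
\item \textup{(Yoshioka \cite{Y1,Y2}, Shen-Yin \cite[Thms.~0.2, 0.5]{SY}.)} For $C>0$, the space $\M_C(Y)=\M_C(\Sh)\times\CC$ is smooth and simply connected, or empty, and $\MT_C(y)=\psi_y\,c_{C^2/2}(y)$.\footnote{The class $C$ need not be nef. If $C^2\geq0$, the support map to $|C|$ pulls $\OO(1)$ back to the non-zero isotropic class given by the Mukai vector of a point. Its Stein factorization is then a Lagrangian fibration by \cite{Mat}, which is what \cite{SY} requires.}
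\end{enumerate}
\end{theorem}

\section{GV invariants of local surfaces with an involution}

Let $S$ be an Abelian surface with $\inv(a)=-a$, or a Nikulin surface, that is, a projective $K3$ surface with a symplectic involution $\inv$. Let $X=S\times\CC$, with $\inv$ acting on the first factor. We recall the definitions of Bryan and Pietromonaco \cite[\S2]{BP} in this case.

Let $R_+$ and $R_-$ be the trivial and sign representations and let $R_\reg=R_+\oplus R_-$. For an equivariant sheaf $F$ with proper support we write $\chi(F)=nR_\reg+\epsilon R_-$. Thus $n$ is the dimension $\chi^+(F)$ of the invariant part.

\subsection{The PT version}
Let $\PT_{\beta,n,\epsilon}(X,\inv)$ be the scheme of equivariant PT pairs of class $\beta$ with these values of $n$ and $\epsilon$. Let $\evir$ be the Euler characteristic weighted by the Behrend function $\nu$ \cite{Beh}, and set
\[
Z^\PT(X,\inv)=\sum_{\beta,n,\epsilon}\evir(\PT_{\beta,n,\epsilon}(X,\inv))\,Q^\beta y^nw^\epsilon .
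\]
The invariants $n^\PT_{g,h}(\beta)$ are defined by
\begin{equation}\label{eq:defPT}
\log Z^\PT(X,\inv)=\sum_{k>0}\sum_{\beta,g,h}\frac1k\,Q^{k\beta}\,n^\PT_{g,h}(\beta)\,\psi_{-(-y)^k}^{h-1}\,\psi_{w^k}^{g+1-2h}.
\end{equation}

\subsection{The MT version}
A pure equivariant sheaf $F$ with $\chi(F)=R_\reg+\epsilon R_-$ is \emph{$\inv$-stable} if each equivariant $F'\subsetneq F$, with $\chi(F')=kR_\reg+\gamma R_-$, has either $k\leq0$, or else $k=1$, $\gamma<\epsilon$ and the same curve class as $F$. Let $\M^\epsilon_\beta(X,\inv)$ be the moduli space of such sheaves of class $\beta$. Applying \eqref{eq:MT} to its map to $\Chow_\beta(X)$, multiplying by $w^\epsilon$ and summing over $\epsilon$ gives $\MT_\beta(y,w)$. The invariants $n^\MT_{g,h}(\beta)$ are defined by
\[
\MT_\beta(y,w)=\sum_{g,h}n^\MT_{g,h}(\beta)\,\psi_y^h\,\psi_w^{g+1-2h}.
\]
The existence of this expansion, and of \eqref{eq:defPT}, will come out of the proof.

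\subsection{The equivariant KKV formula}
Let $\beta$ be an effective invariant curve class. It is a multiple of a primitive class $\beta_0$, and we call it even or odd according to the multiple. For $S$ Abelian, this defines the types $\Aev$ and $\Aodd$.

For $S$ Nikulin, let $H^-\cong E_8(-2)$ be the anti-invariant part of $H^2(S,\ZZ)$. If $\ZZ\beta_0\oplus H^-$ is saturated, then $\beta$ has type $\Nev$ or $\Nodd$ according to its parity. Otherwise it has type $\NII$. In invariant Picard rank one this is the division of surfaces into Types (I) and (II) of \cite[Def.~4.11]{BP}. In higher rank the type is attached to the pair $(S,\beta)$.

Put $\Delta(q)=q\prod_{n\geq1}(1-q^n)^{24}$ and $\theta_j=\sum_{k\in\ZZ+j/2}q^{2k^2}w^k$ for $j=0,1$.

\begin{theorem}[{\cite[Thms.~2.10, 2.13, 4.4]{BP}}]\label{thm:main}
Let $\beta$ be any effective invariant curve class, with $\beta^2=2d$. Then $n^\PT_{g,h}(\beta)=n^\MT_{g,h}(\beta)$. Their common value $n_{g,h}(d;\type)$ depends only on $g,h,d$ and the type of $\beta$, and
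\[
\sum_{g,h}n_{g,h}(d;\type)\,\psi_y^{h-1}\psi_w^{g+1-2h}=\left[\frac{\Theta_\type}{\phi_{10,1}(q^2,-y)}\right]_{q^d},
\]
where $[\,\cdot\,]_{q^d}$ is the coefficient of $q^d$ and
\begin{align*}
\Theta_{\Aev}&=\theta_0^{16}+30\,\theta_0^8\theta_1^8+\theta_1^{16},&
\Theta_{\Aodd}&=4\,\frac{\Delta(q^2)}{\Delta(q)^2}\,\phi_{10,1}(q,-w)^2,\\
\Theta_{\Nev}=\Theta_{\NII}&=\theta_0^8+\theta_1^8,&
\Theta_{\Nodd}&=-\frac{\Delta(q^2)^{1/2}}{\Delta(q)}\,\phi_{10,1}(q,-w).
\end{align*}
In the odd cases this says
\begin{align*}
\sum_{g,h,d}n_{g,h}(d;\Aodd)\psi_y^h\psi_w^{g-1-2h}q^d&=-4\prod_{n\geq1}\frac{(1+q^n)^8(1+wq^n)^4(1+w^{-1}q^n)^4}{(1-q^{2n})^4(1+yq^{2n})^2(1+y^{-1}q^{2n})^2},\\
\sum_{g,h,d}n_{g,h}(d;\Nodd)\psi_y^h\psi_w^{g-2h}q^{d+1}&=-\prod_{n\geq1}\frac{(1+q^n)^4(1+wq^n)^2(1+w^{-1}q^n)^2}{(1-q^{2n})^{12}(1+yq^{2n})^2(1+y^{-1}q^{2n})^2}.
\end{align*}
\end{theorem}

We keep from \cite{BP} the idea of applying Theorem~\ref{thm:KKV} to the minimal resolution of $S/\inv$ by way of the McKay correspondence. The proof given there has three further inputs, and we remove all three.
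\begin{itemize}
\item The PT side uses the Donaldson-Thomas crepant resolution theorem \cite{BCR}, which rests on motivic Hall algebras and Joyce-Song theory. We prove the comparison directly in Sections~\ref{sub:wall} and~\ref{sub:sign}. The Behrend function reduces to a sign, and the topological Euler characteristics are compared using the structure of modules over $\CC[t]$.
\item The theta functions are found from the Picard lattices described in \cite{GS1,GS2}, with a list of $64$ cosets in the Abelian case. In Section~\ref{sub:bundles} we sum over equivariant line bundles on $S$ instead.
\item The MT side passes through the stability conditions of Nironi, Lim-Rota and Bridgeland and the wall-crossing of Bayer-Macr\`\i\ to reach a deformation equivalence \cite[\S5]{BP}. In Section~\ref{sec:MT} we see that the moduli spaces are isomorphic.
\end{itemize}

\begin{remark}
The sequel \cite{BP2} compares GV invariants of $A_N$ orbifolds with those of their resolutions. Its KKV formula assumes that the root lattice is a direct summand of the Picard lattice, which is not the case for the surfaces considered here.
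\end{remark}

\section{Pure sheaves under the McKay correspondence}

Let $x_1,\dots,x_\kappa$ be the fixed points on $S$, so $\kappa=16$ or $8$. Let $\sigma:\widetilde S\to S$ be their blow-up, with exceptional curves $\widetilde E_i$, and let $\tau:\widetilde S\to\Sh$ be the quotient by $\inv$. Then $\Sh$ is a $K3$ surface, $\tau$ is branched along disjoint $(-2)$-curves $E_i$, and $\tau_*\OO=\OO\oplus\OO(-\delta)$ with $2\delta=\sum E_i$. For $C\in\Pic(\Sh)$ put
\[
\beta_C=\sigma_*\tau^*C .
\]

We use the same letters for the products of these maps with $\CC$. Let $Y=\Sh\times\CC$ and let $f:Y\to X/\inv$ be the contraction. The fixed locus $B\subset X$ consists of $\kappa$ affine lines, so a proper curve meets it in a finite set. The scheme-theoretic fiber of $f$ over $b\in B$ is a curve $E_b\cong\PP^1$.

The derived McKay correspondence \cite{KV}, \cite[Thm.~1.2]{BKR} states that
\[
\Psi:D^b_\inv(X)\to D^b(Y),\qquad\Psi(F)=(\tau_*L\sigma^*F)^\inv
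\]
is an equivalence. (The equivalence in \cite{BKR} is $R\sigma_*\tau^*$. Conjugating it by duality gives $R\sigma_*\tau^!$, whose left adjoint is $\Psi$.) Away from $B$, the functor $\Psi$ is descent along a free quotient. The cohomology sheaves of $L\sigma^*\OO_b$ are $\OO_{\PP^1}$ and $\OO_{\PP^1}(-1)\otimes R_-$, and so
\begin{align*}
\Psi(\OO_X)&=\OO_Y,&\Psi(\OO_b)&=\OO_{E_b},\\
\Psi(\OO_X\otimes R_-)&=\OO_Y(-\delta),&\Psi(\OO_b\otimes R_-)&=\OO_{E_b}(-1)[1].
\end{align*}
The next lemma is in the spirit of Bridgeland's description of perverse coherent sheaves \cite{BrFlops}.

\begin{lemma}\label{lem:pure}
The functor $\Psi$ identifies pure equivariant sheaves $F$ on $X$ with pure sheaves $G$ on $Y$ such that
\begin{equation}\label{eq:perp}
\Hom(\OO_{E_b},G)=0=\Hom(G,\OO_{E_b}(-1))\quad\text{for all }b\in B.
\end{equation}
The same holds for flat families. If $G$ has class $C$ and $\chi(G)=n$, then $F$ has class $\beta_C$ and $\chi(F)=nR_\reg+(C\cdot\delta)R_-$.
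\end{lemma}

\begin{proof}
Both $\Psi$ and its inverse preserve the property of having proper support of dimension at most one. A complex $K$ with such support on a smooth threefold is a pure sheaf if and only if $\Ext^j(K,\OO_z)=0$ for all points $z$ and all $j\notin[0,2]$. Indeed, this vanishing says that $K$ is locally a complex of free modules in degrees $[-2,0]$. Being exact outside codimension two, such a complex resolves a sheaf, by the acyclicity lemma. By the Auslander-Buchsbaum formula, a sheaf with such support is pure exactly when its projective dimension is at most two.

Let $G=\Psi(F)$. It follows that $F$ is a pure sheaf if and only if $\Ext^j(G,P)=0$ for $j\notin[0,2]$, where $P$ runs over $\OO_{E_b}$, $\OO_{E_b}(-1)[1]$, and the points off the curves $E_b$. A point $z\in E_b$ fits in a triangle $\OO_{E_b}\to\OO_z\to\OO_{E_b}(-1)[1]$, so these conditions force $G$ to be a pure sheaf. For a pure sheaf $G$, the only ones that are not automatic are $\Ext^3(G,\OO_{E_b})=0$ and $\Hom(G,\OO_{E_b}(-1))=0$. By Serre duality this is \eqref{eq:perp}.

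Fourier-Mukai functors commute with base change, and a complex whose derived fibers are sheaves is a flat family of sheaves \cite[Lemma~3.31]{Huy}. This gives the claim on families. The curve class of $F$ can be read off away from $B$. Finally, the multiplicities of $R_+$ and $R_-$ in $\chi(F)$ are $\chi(\OO_Y,G)=n$ and $\chi(\OO_Y(-\delta),G)=n+C\cdot\delta$.
\end{proof}

\section{Proof of the formula (PT theory)}

\subsection{Overview}
We join equivariant PT pairs on $X$ to PT pairs on $Y$ by a chain of moduli spaces. Their definition is a variant of that of Bryan and Steinberg \cite{BS}, and a similar chain appears for the conifold in the work of Nagao and Nakajima \cite{NN}.

For $k\geq0$, let $\TT_k$ be the class of iterated extensions of zero-dimensional sheaves on $Y$ and the sheaves $\OO_{E_b}(j)$ with $j\geq k$. Sheaves in $\TT_k$ have no $H^1$. For a coherent sheaf $N$ on $B$, let $N(k)$ be its pullback to $\bigsqcup E_i\times\CC$, twisted by $\OO(k)$ and viewed on $Y$. We need two facts.
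\begin{enumerate}
\item[(T1)] A sheaf $T$ lies in $\TT_k$ if and only if it is supported on finitely many fibers of $f$ and $\Hom(T,\OO_{E_b}(k-1))=0$ for all $b$. In particular $\TT_k$ is closed under quotients.
\item[(T2)] Each $T\in\TT_k$ has a unique subsheaf in $\TT_{k+1}$ with quotient of the form $N(k)$, where $N$ has finite length. The functor $N\mapsto N(k)$ is fully faithful.
\end{enumerate}
To see these, note that a stable one-dimensional sheaf supported on $E_b$ is simple. It is therefore killed by the ideal of $b$, and so equals some $\OO_{E_b}(j)$. By the Harder-Narasimhan and Jordan-H\"older filtrations, any sheaf supported on $E_b$ is thus filtered by points, followed by sheaves $\OO_{E_b}(j)$ with $j$ non-increasing. This gives (T1). It also gives (T2): since $\Ext^1_{\Sh}(\OO_{E_i},\OO_{E_i})=0$, an iterated extension of copies of $\OO_{E_b}(k)$ is $\OO_{E_i}(k)\otimes N$ as a sheaf on $\Sh$, and the coordinate $t$ of $\CC$ acts through $N$.

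\begin{definition}
A \emph{$k$-pair} is a pure sheaf $G$ on $Y$ with a section $s$ such that $\Hom(\TT_k,G)=0$ and $\coker s\in\TT_k$.
\end{definition}

These conditions are open. A $k$-pair has no non-trivial automorphism $u$, because $u-1$ factors through $\coker s$. Now fix the class $C$ and $n=\chi(G)$. The image of $s$ is the structure sheaf of a curve $\Gamma$ of bounded degree, so $\chi(\OO_\Gamma)$ is bounded below. Each factor of $\coker s$ has $\chi\geq1$. Hence $\chi(\OO_\Gamma)$, the number of factors, and their degrees $j$ are all bounded, independently of $k$.

The $k$-pairs therefore form an algebraic space $P^k_{C,n}$ of finite type. For $k$ large, no $\OO_{E_b}(j)$ with $j\geq k$ occurs in $\coker s$, nor as a subsheaf in the bounded family $\PT_{C,n}(Y)$. Thus
\begin{equation}\label{eq:limit}
P^k_{C,n}=\PT_{C,n}(Y)\quad\text{for }k\gg0 .
\end{equation}

\begin{lemma}\label{lem:pairs}
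There is an isomorphism of schemes
\[
\PT_{\beta,n,\epsilon}(X,\inv)\cong\bigsqcup_{\beta_C=\beta,\ C\cdot\delta=\epsilon}P^0_{C,n}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pure}. Invariant sections of $F$ correspond to sections $s$ of $G$. Looking away from $B$, we see that the cokernel on $X$ has dimension zero exactly when the cokernel on $Y$ is supported on finitely many fibers. The first condition in \eqref{eq:perp} says that $\Hom(\TT_0,G)=0$. Since $\OO_{E_b}(-1)$ has no sections, the second says that $\Hom(\coker s,\OO_{E_b}(-1))=0$. Now use (T1).
\end{proof}

Let $Z_k=\sum_{C,n}e(P^k_{C,n})\,Q^Cz^n$. The following two results are proved in Sections~\ref{sub:wall} and~\ref{sub:sign}.

\begin{proposition}\label{prop:wall}
$Z_{k+1}=Z_k\cdot\prod_i(1-Q^{E_i}z^{k+1})^{-(k+1)}$.
\end{proposition}

\begin{proposition}\label{prop:sign}
$\evir(P^0_{C,n})=(-1)^ne(P^0_{C,n})$.
\end{proposition}

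By Lemma~\ref{lem:pairs} and Proposition~\ref{prop:sign}, the series $Z^\PT(X,\inv)$ is obtained from $Z_0$ by the substitution $z=-y$, $Q^C\mapsto Q^{\beta_C}w^{C\cdot\delta}$. By Lemma~\ref{lem:pairs}, $\log Z_0$ has no terms with $\beta_C=0$. By Proposition~\ref{prop:wall} and \eqref{eq:limit}, its terms with $\beta_C\neq0$ are those of Theorem~\ref{thm:KKV}(1). Comparing with \eqref{eq:defPT}, we get
\begin{equation}\label{eq:key}
\sum_{g,h}n^\PT_{g,h}(\beta)\,\psi_y^{h-1}\psi_w^{g+1-2h}=\sum_{\beta_C=\beta}w^{C\cdot\delta}\,c_{C^2/2}(y).
\end{equation}
Here we may sum over all $C\in\Pic(\Sh)$ with $\beta_C=\beta$. Indeed, a non-zero term has $C^2\geq-2$, so $C$ or $-C$ is effective by Riemann-Roch, and it is $C$ because $\beta$ is effective. We evaluate this sum in Sections~\ref{sub:bundles} and~\ref{sub:theta}.

\subsection{Crossing one wall}\label{sub:wall}
We compare Euler characteristics fiber by fiber, in the manner of Stoppa and Thomas \cite{ST}. Here the fibers are Quot schemes on $B$.

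\begin{proof}[Proof of Proposition~\ref{prop:wall}]
Call $(G,s)$ \emph{neutral} if it is both a $k$-pair and a $(k+1)$-pair, that is, if $\Hom(\TT_k,G)=0$ and $\coker s\in\TT_{k+1}$. Below, $N$ denotes a sheaf of finite length on $B$.

Every $k$-pair $(G^-,s^-)$ and every $(k+1)$-pair $(G^+,s^+)$ fits in a unique exact sequence
\[
0\to G\to G^-\to N(k)\to0,\qquad 0\to N(k)\to G^+\to G\to0
\]
respectively, compatible with the sections, with $(G,s)$ neutral. For the first, apply (T2) to $\coker s^-$. For the second, apply (T2) to the largest subsheaf of $G^+$ lying in $\TT_k$. The spaces of such sequences thus map bijectively to $P^k$ and $P^{k+1}$. They also map to the space of neutral pairs, and it suffices to compare their fibers over a fixed neutral pair $(G,s)$.

Let $J=[\OO_Y\xrightarrow{s}G]$, with $G$ in degree $0$. Extensions of the second kind, together with a lift of $s$, are classified by $\Ext^1(J,N(k))$. Since $N(k)$ has no higher cohomology, $\Ext^j(J,N(k))=\Ext^j(G,N(k))$ for $j\geq2$. So by Serre duality, extensions of the first kind are classified by $\Ext^2(J,N(k))^*$.

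To compute these groups, let $K=R\Hom(J,\OO_B(k))$. This is a complex of modules over $\OO(B)=\CC[t]^\kappa$, so it is the direct sum of its shifted cohomology modules $K^j$, which are finitely generated. By the projection formula,
\[
\Ext^j(J,N(k))=(K^j\otimes N)\oplus\Tor_1(K^{j+1},N),
\]
naturally in $N$. The support of $G$ misses the general $E_b$. Hence $K^1$ has rank $k+1$ and the other $K^j$ have finite length. Neutrality gives
\[
\Hom(J,\OO_{E_b}(k))=0,\qquad\Ext^3(J,\OO_{E_b}(k))=\Hom(\OO_{E_b}(k),G)^*=0
\]
for all $b$. So $K^1$ is free and $K^3=0$. Put $V=K^2$. As $V$ is a sum of cyclic torsion modules, $\Tor_1(V,N)\cong\Hom(V,N)$ naturally in $N$. Therefore
\begin{equation}\label{eq:ext}
\begin{aligned}
\Ext^1(J,N(k))&\cong\Hom(\OO_B^{k+1}\oplus V,\,N),\\
\Ext^1(N(k),G)&\cong\Hom(V,N^*),
\end{aligned}
\end{equation}
where $N^*$ is the $\CC$-linear dual.

Any extension $G^\pm$ has $\Hom(\TT_{k+1},G^\pm)=0$ and $\coker s^\pm\in\TT_k$. So $(G^+,s^+)$ is a $(k+1)$-pair exactly when $\Hom(\coker s^+,\OO_{E_b}(k))=0$ for all $b$. This means that the extension class remains non-zero after pushing out along each surjection $N\to\OO_b$. Likewise $(G^-,s^-)$ is a $k$-pair exactly when $\Hom(\OO_{E_b}(k),G^-)=0$ for all $b$. This means that the class remains non-zero after pulling back along each injection $\OO_b\to N$. In both cases, the condition is that the corresponding map in \eqref{eq:ext} be surjective.

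These constructions apply to families of $N$. We obtain bijective morphisms from the schemes of finite length quotients $\Quot(\OO_B^{k+1}\oplus V)$ and $\Quot(V)$ to the two fibers. A point of $N$ on the $i$th line contributes $Q^{E_i}z^{k+1}$. Scaling the summands and passing to the fixed locus replaces $\Quot(\OO_B^{k+1}\oplus V)$ by $\Quot(\OO_B)^{k+1}\times\Quot(V)$. The components of $\Quot(\OO_B)$ are affine spaces, so its generating series is $\prod_i(1-Q^{E_i}z^{k+1})^{-1}$. The proposition follows.
\end{proof}

\subsection{The Behrend function}\label{sub:sign}
We use two properties of $\nu$ from \cite[\S1]{Beh}. Pulling back along a smooth map of relative dimension $\ell$ changes it by $(-1)^\ell$. On the critical locus of a function $W$ on a smooth variety $U$, it equals $(-1)^{\dim U}(1-e(\mathrm{MF}))$, where $\mathrm{MF}$ is the Milnor fiber. We also use A'Campo's theorem \cite{AC}: at a critical point of $W$, the monodromy of the Milnor fiber has Lefschetz number zero.

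\begin{lemma}\label{lem:weight}
Suppose that $\CC^*$ acts on $U$ and $W(\lambda\cdot x)=\lambda W(x)$. Then $\nu_{\Crit W}=(-1)^{\dim U}$ at each fixed point of $\Crit W$.
\end{lemma}

\begin{proof}
In a small ball invariant under the unit circle, the circle action trivializes the Milnor fibration. The monodromy is the identity, so its Lefschetz number is $e(\mathrm{MF})$. Hence $e(\mathrm{MF})=0$.
\end{proof}

Maulik and Thomas proved the analogue of Proposition~\ref{prop:sign} for PT pairs \cite[\S5]{MTh}. We use their kind of local model, with Lemma~\ref{lem:weight} in place of motivic vanishing cycles. The twist in Step~1 is adapted from \cite[\S3]{BrHall}.

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Scaling the factor $\CC$ gives a $\CC^*$-action that preserves $\nu$. So it is enough to show that $\nu=(-1)^n$ at a fixed $0$-pair $(G,s)$.

\emph{Step 1: we may assume $H^1(G)=0$.} Let $\OO_\Gamma$ be the image of $s$. Since $R^1f_*$ is right exact and vanishes on $\OO_Y$ and on $\TT_0$, we have $R^1f_*G=0$. Let $H$ be the pullback of a general, sufficiently ample divisor on $S/\inv$. Then $H^1(G(H))=0$ by Serre vanishing. Moreover $D=H\cap\Gamma$ is a Cartier divisor on $\Gamma$, of some length $\ell$, that avoids the curves $E_b$ and the support of $\coker s$. The pair $(G(D),s)=(G(H),s)$ is again a fixed $0$-pair, now with $\chi=n+\ell$.

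Consider the scheme of all triples $(G,s,D)$, with $D$ any Cartier divisor of length $\ell$ on $\Gamma$ avoiding these loci. Forgetting $D$ is smooth of relative dimension $\ell$, since Cartier divisors on curves are unobstructed. The map $(G,s,D)\mapsto(G(D),s)$ to $P^0_{C,n+\ell}$ is \'etale. Indeed, let $(G',s')$ be a deformation of $(G(D),s)$ over an Artin ring. Near $D$ the sheaf $G'$ is cyclic by Nakayama's lemma, so $s'$ cuts out a relative Cartier divisor on a flat family of curves. Replacing $G'$ by the image of $s'$ near $D$ gives the unique lift. Thus $\nu(G,s)=(-1)^\ell\nu(G(D),s)$, as required.

\emph{Step 2: the local model.} A sheaf on $Y$ with proper support is the same as a sheaf on $\Sh$ with an endomorphism $t$. View $G$ in this way. Choose $m\gg0$ and a basis of $H^0(G(m))\cong\CC^r$. This gives a point $o$ of the Quot scheme of $\OO_{\Sh}(-m)^r$. Let $\mathcal Q$ be the open set of pure quotients $G'$ with $H^1(G')=H^1(G'(m))=0$ for which $\CC^r\to H^0(G'(m))$ is an isomorphism.

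The kernels $\mathcal K$ are locally free. So $\mathcal Q$ carries its standard $\mathrm{GL}_r$-equivariant perfect obstruction theory, given by $R\Hom(\mathcal K,G')$ (see \cite[\S1]{OP}). Its virtual dimension is $r^2+C^2\equiv r \pmod 2$, and its obstruction sheaf $\Ob$ is the relative $\Ext^1(\mathcal K,G')=\Ext^2(G',G')$. By Serre duality, $\mathcal N=\operatorname{Spec}\operatorname{Sym}\Ob$ is the scheme of quotients $G'$ with an endomorphism.

Since the pair is fixed, $G$ is graded and $t$ has degree one. The grading defines a subgroup $\CC^*\to\mathrm{GL}_r$ that fixes $o$ and sends $t$ to $\lambda^{-1}t$. Near $o$, write $\mathcal Q$ as the zero scheme of an invariant section $\zeta$ of an equivariant bundle $\mathcal V$ on a smooth $\CC^*$-variety $A$, inducing the obstruction theory. (Embed $\mathcal Q$ equivariantly in $A$ with ideal $I$, represent the obstruction theory as $[\mathcal V^*\to\Omega_A]|_{\mathcal Q}$, and lift the surjection $\mathcal V^*\to I/I^2$ equivariantly to $I$.) Then $\Ob=\coker d\zeta$, so $\mathcal N$ is locally the critical locus of
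\[
W(a,\xi)=\langle\xi,\zeta(a)\rangle
\]
on the total space of $\mathcal V^*$. This space has dimension congruent to $r$ modulo $2$. Compose the $\CC^*$-action with scaling of $\xi$. The new action fixes $(o,t)$ and gives $W$ weight one. By Lemma~\ref{lem:weight}, $\nu_{\mathcal N}(o,t)=(-1)^r$.

Finally, adding a section of $G'$ gives a vector bundle of rank $n$ over $\mathcal N$. Near our point, this bundle is smooth of relative dimension $r^2$ over $P^0_{C,n}$. Hence $\nu(G,s)=(-1)^{r+n-r^2}=(-1)^n$.
\end{proof}

\subsection{Summing over equivariant line bundles}\label{sub:bundles}
By descent, $\tau^*$ identifies $\Pic(\Sh)$ with the group of equivariant line bundles on $\widetilde S$ on which $\inv$ acts trivially along each $\widetilde E_i$. The involution acts by $-1$ on the normal bundle of $\widetilde E_i$. So we can write uniquely
\[
\tau^*\OO(C)=(\sigma^*L)\big(\textstyle\sum_i2v_i\widetilde E_i\big),
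\]
where $L$ is an equivariant line bundle on $S$, and $v_i$ lies in $\ZZ$ or $\ZZ+\frac12$ according as $\inv$ acts on $L|_{x_i}$ by $+1$ or $-1$. Every such $(L,v)$ occurs. We have $c_1(L)=\beta_C$, and if $\beta_C=\beta$, then
\begin{equation}\label{eq:square}
C^2=d-2\sum v_i^2,\qquad C\cdot E_i=-2v_i,\qquad C\cdot\delta=-\sum v_i .
\end{equation}
Let $\mu(L)$ be the number of fixed points at which $\inv$ acts on $L$ by $-1$. Summing over $v$ turns the right hand side of \eqref{eq:key} into
\begin{equation}\label{eq:theta}
\left[\frac{\Theta_\beta}{\phi_{10,1}(q^2,-y)}\right]_{q^d},\qquad\text{where }\ \Theta_\beta=\sum_{c_1(L)=\beta}\theta_0^{\kappa-\mu(L)}\theta_1^{\mu(L)} .
\end{equation}
This is a geometric form of the coset method of \cite[\S4.4]{BP}, which is credited there to J.~Duncan.

\begin{proposition}\label{prop:theta}
For types $\Aev$, $\Nev$ and $\NII$ we have $\Theta_\beta=\Theta_\type$. For the other two types, $\Theta_\beta$ is as follows.
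\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
& d\text{ even} & d\text{ odd}\\ \hline
\Aodd & 4\theta_0^{12}\theta_1^4+24\theta_0^8\theta_1^8+4\theta_0^4\theta_1^{12} & 16\theta_0^{10}\theta_1^6+16\theta_0^6\theta_1^{10}\\
\Nodd & 2\theta_0^4\theta_1^4 & \theta_0^6\theta_1^2+\theta_0^2\theta_1^6
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{Abelian surfaces.} This is the classical count of even and odd $2$-torsion points. View $\beta$ as an alternating form on $H_1(S,\ZZ)$, and let $2r$ be the rank of the induced form on $S[2]\cong\mathbb F_2^4$. Then $r=0$ exactly when $\beta$ is even. The Pfaffian of $\beta$ is $\pm d$, so $r=2$ exactly when $d$ is odd.

By the Appell-Humbert theorem, the symmetric line bundles of class $\beta$ correspond to the $16$ functions $\xi:S[2]\to\{\pm1\}$ with
\[
\xi(x+x')=\xi(x)\,\xi(x')\,(-1)^{\beta(x,x')},
\]
and the two equivariant structures on such a bundle act at $x$ by $\xi(x)$ and $-\xi(x)$ \cite[\S\S2.2, 2.3, 4.6, 4.7]{BL}. So $16-2\mu(L)=\pm\sum_x\xi(x)$. If $R\subset S[2]$ is the radical of $\beta$, then
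\[
\Big(\sum_x\xi(x)\Big)^2=\sum_{x,u}\xi(x)\xi(x+u)=\sum_u\xi(u)\sum_x(-1)^{\beta(x,u)}=16\sum_{u\in R}\xi(u).
\]
The restriction of $\xi$ to $R$ is a character, and it is trivial for exactly $16/|R|=4^r$ choices of $\xi$. Each of these gives one bundle with $\mu=8+2^{3-r}$ and one with $\mu=8-2^{3-r}$. The remaining $32-2\cdot4^r$ equivariant bundles have $\mu=8$. Taking $r=0,1,2$ gives the three formulas.

\emph{Nikulin surfaces.} There is one line bundle of class $\beta$. It has two equivariant structures, with $\mu$ and $8-\mu$ minus signs. Since $C^2$ is even, \eqref{eq:square} gives $\mu\equiv2d\pmod4$. So $\{\mu,8-\mu\}$ is $\{2,6\}$ for $d$ odd, and is $\{0,8\}$ or $\{4,4\}$ for $d$ even. It remains to show that $\{0,8\}$ occurs exactly in types $\Nev$ and $\NII$.

Call a class a \emph{norm} if it equals $a+\inv^*a$ for some $a\in H^2(S,\ZZ)$. The lattice $\ZZ\beta_0\oplus H^-$ consists of the $a$ with $a+\inv^*a\in2\ZZ\beta_0$. Its saturation consists of those with $a+\inv^*a\in\ZZ\beta_0$. As $2\beta_0$ is a norm, it follows that $\beta$ is a norm exactly in types $\Nev$ and $\NII$.

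Suppose that $\beta=a+\inv^*a$. The holomorphic $2$-form is invariant and orthogonal to $\beta$, so it is orthogonal to $a$. Thus $a=c_1(M)$ for a line bundle $M$. Then $L=M\otimes\inv^*M$, with $\inv$ exchanging the factors, has $\mu=0$.

Conversely, suppose that $\mu(L)=0$ and take $v=0$. The resulting class $C$ is orthogonal to all $E_i$, so it is represented by a $2$-cycle in $Z=\Sh\smallsetminus\bigcup E_i$. The universal cover of $Z$ is $S\smallsetminus\{x_i\}$, and $\pi_1(Z)=\ZZ/2$. By Hopf's theorem \cite[II.5.2]{Brown}, the cokernel of $\pi_2(Z)\to H_2(Z,\ZZ)$ is $H_2(\ZZ/2,\ZZ)=0$. So the class of our cycle is the image of a class $a$ on the cover. Its full preimage is $\beta=a+\inv^*a$.
\end{proof}

\subsection{A theta function identity}\label{sub:theta}
Put $\vartheta=\theta_0\theta_1(\theta_0^2+\theta_1^2)$. The two rows of the table add up to $4\vartheta^4$ and $\vartheta^2$. The first column involves only even powers of $q$, as does $\phi_{10,1}(q^2,-y)$, and the second column involves only odd powers. So in \eqref{eq:theta} we may replace $\Theta_\beta$ by $4\vartheta^4$ in type $\Aodd$, and by $\vartheta^2$ in type $\Nodd$.

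As in \cite[\S4.4]{BP}, we finish with the Jacobi triple product. Writing $\langle x\rangle=(1+wx)(1+w^{-1}x)$, it reads $\sum_{k\in\ZZ}q^{k^2}w^k=\prod_{n\geq1}(1-q^{2n})\langle q^{2n-1}\rangle$. It gives
\begin{gather*}
\theta_0=\prod_{n\geq1}(1-q^{4n})\langle q^{4n-2}\rangle,\qquad
\theta_1=(q\psi_w)^{1/2}\prod_{n\geq1}(1-q^{4n})\langle q^{4n}\rangle,\\
\theta_0^2+\theta_1^2=\sum_{a,b\in\ZZ}q^{a^2+b^2}w^a=\prod_{n\geq1}(1-q^{2n})^2(1+q^{2n-1})^2\langle q^{2n-1}\rangle .
\end{gather*}
The last line uses the bijection $(k,l)\mapsto(k+l,k-l)$ from $\ZZ^2\cup(\ZZ+\frac12)^2$ to $\ZZ^2$. Since $\prod(1-q^{4n})(1+q^{2n-1})=\prod(1-q^{2n})(1+q^n)$, we obtain
\[
\vartheta^2=q\,\psi_w\prod_{n\geq1}(1-q^{2n})^8(1+q^n)^4\langle q^n\rangle^2=-\frac{\Delta(q^2)^{1/2}}{\Delta(q)}\,\phi_{10,1}(q,-w).
\]
Thus $\vartheta^2=\Theta_{\Nodd}$ and $4\vartheta^4=\Theta_{\Aodd}$. Dividing by $\phi_{10,1}(q^2,-y)$ gives the two product formulas. This proves Theorem~\ref{thm:main} for $n^\PT_{g,h}$.

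\begin{remark}
The kernel of $C\mapsto\beta_C$ is the saturation of $\bigoplus\ZZ E_i$, which is by definition the Kummer or Nikulin lattice. So $\Theta_\beta$ is the theta series of a coset of that lattice, and the coset is trivial when $\mu=0$ occurs. This recovers the description of $\Theta_\type$ in \cite{BP} as the theta series of the lattice or of a union of two cosets.
\end{remark}

\section{Proof of the formula (MT theory)}\label{sec:MT}

\subsection{Overview}
It remains to show that \eqref{eq:key} holds with $n^\MT_{g,h}$ in place of $n^\PT_{g,h}$. We deduce this from the following.

\begin{proposition}\label{prop:stable}
For $\beta\neq0$, the functor $\Psi$ induces an isomorphism
\[
\M^\epsilon_\beta(X,\inv)\cong\bigsqcup_{\beta_C=\beta,\ C\cdot\delta=\epsilon}\M_C(Y).
\]
\end{proposition}

Each non-empty $\M_C(Y)$ is smooth and simply connected, so $\phi^\bullet=\QQ[\dim\M_C(Y)]$ for any choice of orientation. Its maps to $\Chow_C(Y)$ and to $\Chow_\beta(X)$ both factor through the support map to $|C|\times\CC$, followed by a finite map. For $\Chow_\beta(X)$ the latter map is $D\mapsto\sigma_*\tau^*D$, which is injective because the $E_i$ are independent in $\Pic(\Sh)$. Finite pushforward preserves perverse degrees and Euler characteristics. By Theorem~\ref{thm:KKV}(2), therefore,
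\[
\MT_\beta(y,w)=\sum_{\beta_C=\beta}w^{C\cdot\delta}\,\MT_C(y)=\psi_y\sum_{\beta_C=\beta}w^{C\cdot\delta}\,c_{C^2/2}(y).
\]
Comparing with \eqref{eq:key} gives $n^\MT_{g,h}(\beta)=n^\PT_{g,h}(\beta)$.

\subsection{Comparing stability}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $F$ be a pure equivariant sheaf with $\chi^+(F)=1$. A proper subsheaf with zero-dimensional quotient satisfies the condition for $\inv$-stability automatically. For any other subsheaf $F'$, the condition is $\chi^+(F/F')\geq1$. Dividing a sheaf by a zero-dimensional subsheaf cannot increase $\chi^+$. So $F$ is $\inv$-stable if and only if all its non-zero pure equivariant quotients have $\chi^+\geq1$.

Let $G\in\M_C(Y)$ with $\beta_C\neq0$. A non-zero map $\OO_{E_b}\to G$ would be injective, giving a proper subsheaf with $\chi=1$. A non-zero map $G\to\OO_{E_b}(-1)$ would give a quotient with $\chi\leq0$. Stability excludes both, so $G=\Psi(F)$ with $F$ pure, by Lemma~\ref{lem:pure}. Let $F''$ be a non-zero pure quotient of $F$. The kernel is pure too, so $\Psi(F'')$ is a quotient sheaf of $G$. Hence $\chi^+(F'')=\chi(\Psi(F''))\geq1$, and $F$ is $\inv$-stable.

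Conversely, let $F$ be $\inv$-stable, and suppose that $G=\Psi(F)$ is not stable. The last Harder-Narasimhan factor $G''$ of $G$ is then pure and semistable with $\chi(G'')\leq0$. We have $\Hom(\OO_{E_b},G'')=0$ by comparing slopes, and $\Hom(G'',\OO_{E_b}(-1))=0$ because $G''$ is a quotient of $G$. So $G''=\Psi(F'')$ with $F''$ pure and $\chi^+(F'')\leq0$. The induced map $F\to F''$ is surjective away from $B$, so its cokernel has dimension zero. Its image is then a non-zero pure quotient of $F$ with $\chi^+\leq0$, a contradiction.

Since Lemma~\ref{lem:pure} holds in families, the two moduli functors are isomorphic.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\end{document}
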